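# Frame-Independent Mesonic Form Factors and the Isgur-Wise Function on the Light-Front

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study when the overlap of light-front wave functions gives the same form factors in every reference frame, at time-like as well as space-like momentum transfer. The meson masses, the spin structure and the number of spectators are arbitrary. For $P\to P$ transitions the problem is solved completely. The form factors must be superpositions of two elementary functions with a positive matrix measure, and every such superposition is produced by two-body wave functions in the heavy-quark limit. At finite masses, the non-valence contribution can be made uniformly small if and only if this representation holds. One consequence is the sharp bound $|f_+(0)|\le 4MM'/(M+M')^2$, which is exceeded in $D\to K$ decay. For $P\to V$ transitions we bound all four form factors. We also show that a frame-independent overlap with unit normalization at zero recoil obeys the axial relations of heavy-quark symmetry at every recoil.

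## I. INTRODUCTION

On the light-front, a matrix element of the "+" component of a quark current consists of two parts. One is an overlap of wave functions, which conserves the number of partons and which we call the valence contribution. The other is the non-valence contribution, or $Z$-graph [1]. The second part cannot be avoided by setting $q^+=0$ when $q^2>0$, so it matters whether the overlap alone can be Lorentz covariant.

Cheng, Cheung and Hwang [2] calculated the valence $P\to V$ form factors directly at time-like $q^2$ ($P$: pseudoscalar meson, $V$: vector meson). In the heavy-quark limit they obtained an Isgur-Wise function [3] $\xi$ from $P\to P$ transition and another one, $\zeta$, from $P\to V$ transition. The two agreed numerically for a Gaussian wave function but not for the Bauer-Stech-Wirbel one. At finite masses several form factors depended on the recoil direction, and the authors concluded that the $Z$-graph is needed.

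It is now known that a wave function $\Phi(v\cdot p)$ with the Melosh spin factor, $p$ being the spectator momentum, is covariant in the heavy-quark limit and gives $\zeta=\xi$ [4,5]. At finite masses, frame dependence has been studied in solvable models [6] and with numerical wave functions [7]. It is usually circumvented by analytic continuation from $q^+=0$ [8], and for parton distributions there are methods for reconstructing the non-valence region [9]. To our knowledge, no necessary and sufficient condition for frame independence of a general overlap has been given.

The closest earlier result is due to Le Yaouanc, Oliver and Raynal [10]. They assume heavy-quark factorization and a light cloud of spin $1/2$ that carries a unitary representation of the Lorentz group. From this they derive a positive integral representation of $\xi$. It implies $\xi\le[2/(1+w)]^{3/2}$, where $w=v\cdot v'$, and Uraltsev's slope bound $\rho^2\ge 3/4$ [11].

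In this paper we show that frame independence of the $P\to P$ overlap alone forces a matrix version of that representation. Neither a heavy quark, nor spin symmetry, nor a Lorentz action on the spectators is assumed. We then prove the converse and find all two-body wave functions with this property. For $P\to V$ transitions we obtain bounds at every recoil and an exact criterion for $\zeta=\xi$.

Two of our tools are borrowed. Positivity of overlaps is familiar from generalized parton distributions [12], and integration over transverse boosts is the Abel transform of harmonic analysis [13].

Section II sets up the overlaps and derives the necessary conditions. Section III constructs the wave functions. Finite masses and physical decays are discussed in Section IV, and Section V summarizes the results.

## II. FRAMEWORK

### A. Overlaps

Let $v^\pm=v^0\pm v^3$. We label a four-velocity by $a=1/v^+$ and $u=v_\perp/v^+$, and write transverse vectors as complex numbers when convenient. Primes refer to the final meson. Define $t$ and $\tau$ by

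$$
e^{t}=\frac{a'}{a},\qquad w=\cosh\tau=\frac{a^2+a'^2+|u-u'|^2}{2aa'}=\cosh t+\frac{|u-u'|^2}{2aa'} .\tag{2.1}
$$

At fixed $w$ the frames are labelled by $-\tau\le t\le\tau$. The "$\pm$" frames of [2] are the end points $t=\mp\tau$.

A two-body meson of mass $M$ has a normalized wave function $\psi(X,\kappa)$, with helicity indices suppressed. Here $X/M$ is the momentum fraction of the spectator and $\kappa$ is its relative transverse momentum. Thus $0<X<M$, and the upper limit disappears in the heavy-quark limit. In terms of the spectator momentum $p$, the moving meson is described by

$$
\psi_v(p^+,p_\perp)=\sqrt a\;\psi(ap^+,\,p_\perp-p^+u).\tag{2.2}
$$

For higher Fock states the same unitary substitution is applied to each spectator. We assume only that every Fock component contains one active quark.

The valence contribution to the vector current is the scalar product [1,2]

$$
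\mathcal O_{ij}(v',v)\equiv\frac{\langle i,P'|V^+|j,P\rangle_{\rm val}}{2\sqrt{P^+P'^+}}=\langle\psi_{i,v'}|\psi_{j,v}\rangle .\tag{2.3}
$$

For the axial current one inserts $\sigma_3$, which is twice the helicity of the active quark. The kernel (2.3) is continuous and satisfies $\mathcal O_{ii}(v,v)=1$. It is also *positive*, meaning that every finite matrix of its values is positive semidefinite.

### B. Form Factors for $P\to P$ Transition

The covariant matrix element is $\sqrt{MM'}\,[h_+(v+v')^\mu+h_-(v-v')^\mu]$. We therefore call the overlaps *frame independent* if, for all $v$ and $v'$,

$$
\mathcal O_{ij}=h_+^{ij}(w)\cosh\frac t2+h_-^{ij}(w)\sinh\frac t2 .\tag{2.4}
$$

The elastic overlaps $i=j$ are included. The two frames $t=\pm\tau$ can always be solved for $h_\pm$, as in [2], so the content of (2.4) lies in the intermediate frames.

We first exhibit some solutions. For real $\sigma$ and $p=(1,\hat n)$, let

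$$
J^\mu_\sigma=\int\frac{d\Omega_{\hat n}}{4\pi}\,\frac{p^\mu}{(v'\cdot p)^{3/2-i\sigma}(v\cdot p)^{3/2+i\sigma}}
=\tfrac12\left[\xi_\sigma(w)(v+v')^\mu+i\eta_\sigma(w)(v-v')^\mu\right].\tag{2.5}
$$

The integrand has degree $-2$ in $p$, so the integral is a four-vector. This gives the second form. Exchanging $v$ and $v'$ conjugates $J_\sigma^\mu$, so $\xi_\sigma$ and $\eta_\sigma$ are real.

Rescaling $p$ to $(p^+,p^-,p_\perp)=(1,|z|^2,z)$, we find

$$
\mathcal O_\sigma\equiv\sqrt{aa'}\,J^+_\sigma=\int d^2z\;e_\sigma^*(v';z)\,e_\sigma(v;z),\qquad
e_\sigma=\sqrt{\frac{2a}{\pi}}\left[\frac{a}{a^2+|z-u|^2}\right]^{3/2+i\sigma}.\tag{2.6}
$$

Hence $\mathcal O_\sigma=\xi_\sigma\cosh(t/2)+i\eta_\sigma\sinh(t/2)$ is a positive kernel, equal to 1 at $v=v'$.

Now integrate (2.6) over $u$, using $d^2u=2\pi aa'\,dw$ and $\int d^2u\,[a/(a^2+|u|^2)]^s=\pi a^{2-s}/(s-1)$. At fixed $t$ this gives

$$
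\int_{\cosh t}^\infty dw\;\mathcal O_\sigma=\frac{e^{i\sigma t}}{\sigma^2+1/4}.\tag{2.7}
$$

Differentiating the real and imaginary parts, we obtain

$$
\xi_\sigma=\frac{-1}{(\sigma^2+\frac14)\sinh\tau}\frac{d}{d\tau}\frac{\cos\sigma\tau}{\cosh(\tau/2)},\qquad
\eta_\sigma=\frac{-1}{(\sigma^2+\frac14)\sinh\tau}\frac{d}{d\tau}\frac{\sin\sigma\tau}{\sinh(\tau/2)} .\tag{2.8}
$$

The $\xi_\sigma$ are the irreducible Isgur-Wise functions of [10], and $\eta_\sigma$ is their parity-changing partner up to a kinematic factor. Since $|e_\sigma|=e_0$,

$$
|\mathcal O_\sigma|\le\xi_0(w)\cosh\frac t2,\qquad \xi_0(w)=\left(\frac{2}{1+w}\right)^{3/2}.\tag{2.9}
$$

We now prove that every solution is a superposition of these. Consider first a single continuous positive kernel of the form (2.4), equal to 1 at $v=v'$. By hermiticity it reads

$$
\mathcal O=F(w)\cosh\frac t2+iG(w)\sinh\frac t2 ,
$$

with $F$ and $G$ real. From $|\mathcal O|\le1$ we have $|F|\le1$ and $|G|\le1/\sinh(\tau/2)$, so $G$ is locally integrable in $w$. These bounds do not make the analog of (2.7) converge, and a regulator is needed.

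*Step 1.* The kernel $e^{-|u-u'|^2}$ is positive, and hence so is its product with $\mathcal O$. Integrate the product over $u$ and $u'$ in a disc, divide by the area, and let the radius tend to infinity. The result is a positive kernel in $a,a'$.

Set $a=e^s/\sqrt2$ and $a'=e^{s'}/\sqrt2$, and remove the factorized weight $2\pi aa'e^{a^2+a'^2}$. It follows that

$$
k(\alpha,t)=\int_{\cosh t}^\infty dw\,e^{-\alpha w}\left[F\cosh\frac t2+iG\sinh\frac t2\right],\qquad \alpha=e^{s+s'},\quad t=s'-s,\tag{2.10}
$$

is a positive kernel in $s,s'$. Let $L(\alpha)=\int_1^\infty e^{-\alpha w}F\,dw$ and $\tilde L(\alpha)=\int_1^\infty e^{-\alpha w}G\,dw$. The diagonal elements and the $2\times2$ minors of (2.10) give

$$
0\le L(\alpha)\le\frac1\alpha,\qquad |k(\alpha,t)|^2\le L(\alpha e^t)\,L(\alpha e^{-t}).\tag{2.11}
$$

*Step 2.* We show that $L$ and $\tilde L$ are bounded. Choose $t_0>0$ with $\cosh(t_0/2)=2$, so that $\cosh t_0=7$. Then $\mathrm{Re}\,k(\alpha,t_0)\ge2[L(\alpha)-6]$. For the sequence $x_n=L(\alpha e^{-nt_0})$, $n\in\mathbb Z$, Eq. (2.11) implies

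$$
x_{n-1}x_{n+1}\ge\tfrac94\,x_n^2\qquad\text{whenever } x_n\ge24 .\tag{2.12}
$$

Suppose that some $x_n\ge24$. There is a first such $n$, because $x_n\to0$ as $n\to-\infty$. For this $n$ we have $0<x_{n-1}<x_n$. Induction with (2.12) then gives $x_{n+j}/x_{n+j-1}\ge(9/4)^j$ for all $j\ge1$, and hence

$$
x_{n+j}\ge24\,(9/4)^{j(j+1)/2}.
$$

This contradicts $x_{n+j}\le e^{(n+j)t_0}/\alpha$. Therefore $L<24$ everywhere. Next, (2.11) gives $|\mathrm{Im}\,k(\alpha,t_0)|\le24$. Since $\int_1^7|G|\,dw$ is finite, $\tilde L$ is bounded as well.

*Step 3.* Shift $s$ and $s'$ by $-c$ and average over $0<c<T$. This preserves positivity. Because $L$ is bounded, the averages of $L(\alpha e^{-2c})$ for two values of $\alpha$ differ by $O(1/T)$, and the same holds for $\tilde L$. Along a suitable sequence $T\to\infty$, the averages therefore converge to constants $\ell$ and $\tilde\ell$ that are independent of $\alpha$. The limit of (2.10) is

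$$
C(t)=\cosh\frac t2\left[\ell-\int_1^{\cosh t}F\,dw\right]+i\sinh\frac t2\left[\tilde\ell-\int_1^{\cosh t}G\,dw\right].\tag{2.13}
$$

This is a continuous positive-definite function of $t$. By Bochner's theorem, $C(t)=\int e^{i\sigma t}d\mu(\sigma)$ for a finite positive measure $\mu$.

*Step 4.* Since $F$ is continuous and $F(1)=1$,

$$
\mathrm{Re}\,C(t)=\ell+\left(\frac\ell8-\frac12\right)t^2+o(t^2).
$$

Hence $\int d\mu=\ell$ and $\int\sigma^2d\mu=1-\ell/4$, so that $d\nu=(\sigma^2+\frac14)\,d\mu$ is a probability measure.

By (2.7) and (2.9), the kernel $\int\mathcal O_\sigma\,d\nu$ has the integral $C(t)$ over $w>\cosh t$. Compare real and imaginary parts with (2.13) and differentiate. This yields $F=\int\xi_\sigma d\nu$ and $G=\int\eta_\sigma d\nu$. Equation (2.7) also shows that $\nu$ is unique and depends linearly on $\mathcal O$.

For several mesons, apply this result to $\sum c_i^*c_j\mathcal O_{ij}$ with arbitrary complex $c_i$, rescaled to unit normalization. By linearity its positive measure is a Hermitian form $\sum c_i^*c_j\nu_{ij}$. We have proved:

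**(A)** *If the overlaps among finitely many pseudoscalar mesons are frame independent, then*

$$
h_+^{ij}(w)=\int\xi_\sigma(w)\,d\nu_{ij}(\sigma),\qquad h_-^{ij}(w)=i\int\eta_\sigma(w)\,d\nu_{ij}(\sigma),\tag{2.14}
$$

*where $\nu_{ij}$ is a unique positive semidefinite matrix of measures with $\nu_{ii}(\mathbb R)=1$. The same holds for any continuous positive kernel of the form (2.4) with $\mathcal O_{ii}(v,v)=1$.*

Current conservation, $h_-^{ii}=0$, is equivalent to $\nu_{ii}$ being even. We denote by $\mathcal C$ the class of functions $\int\xi_\sigma d\nu$ with $\nu$ an even probability measure. This is the class found in [10].

### C. Form Factors for $P\to V$ Transition

We use the real form factors defined by

$$
\begin{aligned}
\langle V|V^\mu|P\rangle&=i\sqrt{MM'}\,h_V\,\epsilon^{\mu\nu\alpha\beta}\varepsilon^*_\nu v'_\alpha v_\beta,\\
\langle V|A^\mu|P\rangle&=\sqrt{MM'}\left[(1+w)h_{A_1}\varepsilon^{*\mu}-(\varepsilon^*\cdot v)(h_{A_2}v^\mu+h_{A_3}v'^\mu)\right].
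\end{aligned}\tag{2.15}
$$

The function $\zeta$ of [2] is $h_{A_3}$. Heavy-quark symmetry requires $h_V=h_{A_1}=h_{A_3}=\xi$ and $h_{A_2}=0$.

The longitudinal light-front polarization vector has $\varepsilon^+=v'^+$ and $\varepsilon\cdot v=w-e^t$. The transverse ones have $\varepsilon^+=0$ and $\varepsilon\cdot v=\varepsilon_\perp\cdot(u'-u)/a$, with $\varepsilon_\perp=\mp(1,\pm i)/\sqrt2$.

Let $\mathcal A_\lambda$ and $\mathcal V_\lambda$ be the axial and vector overlaps for helicity $\lambda$, normalized as in (2.3), and put $\Delta=(u'-u)^*/(2\sqrt{aa'})$. Frame independence means

$$
\begin{aligned}
\mathcal A_0&=\tfrac12\left\{[(1+w)h_{A_1}-wh_{A_3}]e^{-t/2}+(h_{A_3}-wh_{A_2})e^{t/2}+h_{A_2}e^{3t/2}\right\},\\
\mathcal A_+&=\frac{\Delta}{\sqrt2}(h_{A_3}+e^th_{A_2}),\qquad \mathcal A_-=-\frac{\Delta^*}{\sqrt2}(h_{A_3}+e^th_{A_2}),\\
\mathcal V_0&=0,\qquad\mathcal V_+=\frac{\Delta}{\sqrt2}h_V,\qquad\mathcal V_-=\frac{\Delta^*}{\sqrt2}h_V .
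\end{aligned}\tag{2.16}
$$

The last line fixes our sign for the $\epsilon$ tensor.

Take $V$ at rest and $v=(\cosh\tau,\hat v\sinh\tau)$, where $\hat v$ has polar angles $\theta,\varphi$. Then (2.16) becomes

$$
\sqrt{v^+}\mathcal A_0=\frac12\sum_{l=0}^2B_lP_l(\cos\theta),\qquad
\sqrt{v^+}\mathcal V_+=-\frac12h_V\sinh\tau\,\frac{\sin\theta\,e^{-i\varphi}}{\sqrt2},\tag{2.17}
$$

with

$$
B_0=(1+w)h_{A_1}+\tfrac13(w^2-1)h_{A_2},\quad B_1=(wh_{A_2}+h_{A_3})\sinh\tau,\quad B_2=\tfrac23(w^2-1)h_{A_2}.
$$

Suppose that the elastic overlap of $P$ is frame independent, with measure $\nu$. Let $Y$ be a spherical harmonic of degree $l$, and let a bar denote the angular average. Consider the vector $\chi=\overline{Y^*(\hat v)\sqrt{v^+}\,\psi_v}$. By (A) and (2.5),

$$
\|\chi\|^2=\int d\nu\int\frac{d\Omega_{\hat n}}{4\pi}(1+n_z)\,|Y(\hat n)|^2|\Phi_l|^2,\qquad
\Phi_l=\frac12\int_{-1}^1\frac{P_l(c)\,dc}{(\cosh\tau-c\sinh\tau)^{3/2+i\sigma}} .\tag{2.18}
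$$

The $n_z$ term vanishes by parity. Taking absolute values inside the last integral gives $|\Phi_l|\le1/\cosh(\tau/2)$. Hence

$$
\|\chi\|\le\frac{\big(\overline{|Y|^2}\big)^{1/2}}{\cosh(\tau/2)} .
$$

The projection of either expression in (2.17) onto $Y$ is the scalar product of $\chi$ with a unit vector. The Schwarz inequality therefore gives:

**(B)** *If the elastic overlap of $P$ and the $P\to V$ overlaps are frame independent, then at every recoil*

$$
\left|h_{A_1}+\frac{w-1}{3}h_{A_2}\right|\le\left(\frac2{1+w}\right)^{3/2},\tag{2.19}
$$

$$
|B_1|,\ \ |h_V|\sinh\tau\le\frac{2\sqrt3}{\cosh(\tau/2)},\qquad |B_2|\le\frac{2\sqrt5}{\cosh(\tau/2)} .\tag{2.20}
$$

We turn to the normalization at zero recoil, and now make no assumption on the elastic overlap. Write $\mathcal A_0=\langle\phi_{v'}|\psi_v\rangle$, where $\phi$ is $\sigma_3$ times the helicity-zero wave function of $V$. Both $\phi$ and $\psi$ are unit vectors, and $h_{A_1}(1)=\langle\phi|\psi\rangle$.

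If $h_{A_1}(1)=1$, then $\phi=\psi$, so $\mathcal A_0$ coincides with the elastic overlap of $P$. It is therefore Hermitian. Being real, it is even in $t$ at fixed $w$.

For $w>1$ the exponentials in (2.16) are linearly independent on $|t|\le\tau$. Evenness thus requires $h_{A_2}=0$ and $h_{A_3}=(1+w)h_{A_1}-wh_{A_3}$, that is, $h_{A_3}=h_{A_1}$. The elastic overlap is then $h_{A_1}\cosh(t/2)$, and (A) applies to it.

Finally, suppose the active quark in the $\lambda=+1$ state always has helicity $+\frac12$, as it does in the heavy-quark limit. Then $\mathcal V_+=\mathcal A_+$, and so $h_V=h_{A_3}$. In summary:

**(C)** *If the $P\to V$ overlaps are frame independent and $h_{A_1}(1)=1$, then the elastic overlap of $P$ is also frame independent, with a form factor $\xi\in\mathcal C$, and*

$$
h_{A_1}=h_{A_3}=\xi,\qquad h_{A_2}=0\tag{2.21}
$$

*at every recoil. In particular, $\zeta=\xi$. Under the helicity condition just stated, $h_V=\xi$ as well.*

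## III. THE ISGUR-WISE FUNCTION

We now show that the conditions in (A) and (C) are also sufficient. In this section $0<X<\infty$.

### A. $P\to P$ Transition in Heavy-Quark Limit

The Fourier transform of (2.6) is

$$
\int\frac{d^2z}{2\pi}e^{-iy\cdot z}e_\sigma(v;z)=\left(\frac{|y|}2\right)^{i\sigma}a\,e^{-iy\cdot u}\,W_\sigma(a|y|),\qquad
W_\sigma(y)=\sqrt{\frac y\pi}\,\frac{K_{1/2+i\sigma}(y)}{\Gamma(3/2+i\sigma)},\tag{3.1}
$$

where $K$ is the modified Bessel function. The first factor is a phase that cancels in overlaps.

Given $\nu_{ij}$ for $n$ mesons, put $\nu=\sum_i\nu_{ii}$ and write $d\nu_{ij}=\gamma_i^\dagger\gamma_j\,d\nu$ with $\gamma_j(\sigma)\in\mathbb C^n$. Regard $\gamma_jW(y)$ as a vector in $L^2(\nu;\mathbb C^n)$. Then

$$
\int\mathcal O_\sigma\,d\nu_{ij}=aa'\int d^2y\;e^{-iy\cdot(u-u')}\big\langle\gamma_iW(a'|y|),\,\gamma_jW(a|y|)\big\rangle .\tag{3.2}
$$

An arbitrary two-body overlap can be put in the same form. Let $\hat\psi(X,b)$ be the unitary Fourier transform of $\psi$ in $\kappa$, and define $\omega$ by

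$$
\hat\psi(X,b)=\sqrt{X\beta}\;\omega(Xb;\beta),\qquad\beta=|b| .\tag{3.3}
$$

With $y=p^+b$ we have $p^+\beta\,dp^+d^2b=d^2y\,d\beta$. Equations (2.2) and (2.3) then give

$$
\mathcal O_{ij}=aa'\int d^2y\;e^{-iy\cdot(u-u')}\big\langle\omega_i(a'y),\,\omega_j(ay)\big\rangle ,\tag{3.4}
$$

where the bracket denotes the integral over $\beta$ and the sum over helicities.

Choose any isometry $I$ from $L^2(\nu;\mathbb C^n)$ into $L^2(d\beta)$. Set $\omega_j(y)=I[\gamma_jW(|y|)]$, with the helicity state $(|{+-}\rangle-|{-+}\rangle)/\sqrt2$. Then (3.4) equals (3.2), so every set of form factors (2.14) is realized.

Conversely, suppose that (3.2) and (3.4) agree. In a state with $J_z=0$, each helicity component has a definite $L_z$. Its azimuthal phase therefore cancels in the bracket of (3.4).

By uniqueness of the Fourier transform, the two brackets agree for almost all pairs of radial arguments. The map

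$$
\sum_j\int f_j(y)\,\gamma_jW(y)\,dy\ \longmapsto\ \sum_j\int f_j(y)\,\omega_j(y)\,dy
$$

is consequently an isometry, where the $f_j$ are test functions on $y>0$. We conclude:

**(D)** *Every set of form factors (2.14) arises from two-body wave functions. Two-body pseudoscalar wave functions have frame-independent overlaps if and only if*

$$
\hat\psi_j(X,b)=e^{iL_z\arg b}\sqrt{X\beta}\;\big\{I[\gamma_jW(X\beta)]\big\}(\beta).\tag{3.5}
$$

*Here $I$ is an isometry from the closed span of the vectors $\gamma_jW(y)$ into the square-integrable functions of $\beta$ and the helicities.*

As an example, take $\nu=\delta(\sigma)\,d\sigma$ and any normalized function $g(\beta)$:

$$
\hat\psi(X,b)=\sqrt{\frac{2X\beta}{\pi}}\;e^{-X\beta}g(\beta).\tag{3.6}
$$

Direct integration of (3.4) gives

$$
\mathcal O=\frac{4aa'(a+a')}{[(a+a')^2+|u-u'|^2]^{3/2}}=\xi_0(w)\cosh\frac t2 .
$$

This wave function is exactly covariant and has slope $\rho^2=3/4$. It has no $L_z=\pm1$ component, so it is not of the Melosh form. The functions $\Phi(v\cdot p)$ of [4,5] are thus only part of the solution.

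### B. $P\to V$ Transition in Heavy-Quark Limit

Let $\xi\in\mathcal C$ have the even measure $\nu$. Following the spin-$\frac12$ basis of [10], introduce

$$
e^\uparrow_\sigma=e_\sigma(v;z),\qquad e^\downarrow_\sigma=\frac{(z-u)^*}{a}\,e_\sigma(v;z).\tag{3.7}
$$

Both functions transform in the same way under light-front boosts. The construction of Sec. III.A, with one common isometry, turns them into spectator wave functions $\psi^\uparrow$ and $\psi^\downarrow$ with unchanged overlaps. They have $L_z=0$ and $L_z=-1$, and we assign helicity $+\frac12$ to the spectator.

The overlaps contain the factors $1$, $(z-u)^*$ and $(z-u')(z-u)^*$, each of which is linear in $p=(1,|z|^2,z)$. They can therefore be read off from $\int J_\sigma^\mu\,d\nu=\frac12\xi\,(v+v')^\mu$.

At $p=v$ the three linear forms equal $1/a$, $0$ and $a$. At $p=v'$ they equal $1/a'$, $(u'-u)^*/a'$ and $a'$. Hence

$$
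\langle\uparrow|\uparrow\rangle=\langle\downarrow|\downarrow\rangle=\xi\cosh\frac t2,\qquad
\langle\uparrow|\downarrow\rangle=\xi\Delta,\qquad\langle\downarrow|\uparrow\rangle=-\xi\Delta^* .\tag{3.8}
$$

The mirror image $\big(\psi^\downarrow(X,\kappa^*),-\psi^\uparrow(X,\kappa^*)\big)$, with spectator helicity $-\frac12$, has the same overlaps. Adding the two with weights $1/\sqrt2$ restores reflection symmetry.

We now couple the helicity $\pm$ of the heavy quark:

$$
P=\frac{|{+}\downarrow\rangle-|{-}\uparrow\rangle}{\sqrt2},\quad V_0=\frac{|{+}\downarrow\rangle+|{-}\uparrow\rangle}{\sqrt2},\quad V_+=|{+}\uparrow\rangle,\quad V_-=|{-}\downarrow\rangle .
$$

From (3.8),

$$
\mathcal A_0=\xi\cosh\frac t2,\qquad\mathcal V_0=0,\qquad\mathcal A_+=\mathcal V_+=\frac{\xi\Delta}{\sqrt2},\qquad-\mathcal A_-=\mathcal V_-=\frac{\xi\Delta^*}{\sqrt2}.
$$

This is (2.16) with $h_V=h_{A_1}=h_{A_3}=\xi$ and $h_{A_2}=0$. Together with (C), we obtain:

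**(E)** *A function $\zeta(w)$ arises from frame-independent $P\to V$ overlaps with $h_{A_1}(1)=1$ if and only if $\zeta\in\mathcal C$. Two-body wave functions suffice for every such $\zeta$.*

The choice $\xi=\xi_0$ saturates (2.19) at all $w$.

## IV. RESULTS AND DISCUSSIONS

### A. Non-valence Contribution

We return to finite masses, where $0<X<M$. Suppose that the full form factors $h_\pm^{ij}(w)$ are given. For any choice of wave functions, the non-valence contribution $Z_{ij}$ must equal the right-hand side of (2.4) minus the overlap. Define

$$
\delta=\inf_{\{\psi_j\}}\ \sup_{i,j,v,v'}|Z_{ij}(v',v)| ,\tag{4.1}
$$

where the wave functions may have any number of spectators.

If $\delta=0$, the covariant kernel is a uniform limit of overlaps. It is then continuous, positive and normalized, so (A) gives (2.14).

Conversely, assume (2.14) and take the wave functions of Sec. III.A. The rescaling $\psi\to\epsilon^{-3/2}\psi(X/\epsilon,\kappa/\epsilon)$ is unitary and commutes with (2.2), so it changes no overlap.

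Let $\varpi$ be the largest probability of $X>M_j$ among the rescaled wave functions. It tends to zero with $\epsilon$. Removing that region and renormalizing changes each wave function by at most $\sqrt{2\varpi}$ in norm. Hence $|Z_{ij}|\le2\sqrt{2\varpi}$ in all frames. We have shown:

**(F)** *At any finite meson masses, $\delta=0$ if and only if the form factors have the representation (2.14). Otherwise there is a positive amount, independent of the wave functions, that the non-valence contribution must exceed in some frame.*

The same truncation applies to the $P\to V$ wave functions of Sec. III.B. The proof of (B) involves only finite angular averages, so its bounds also survive uniform limits.

### B. $P\to P$ Form Factors

Positivity of the matrix $\nu_{ij}$ and the Schwarz inequality bound the total variation of each entry by 1. From (2.9) and (2.14),

$$
\left|h_++h_-\tanh\frac t2\right|\le\left(\frac2{1+w}\right)^{3/2},\qquad|t|\le\tau .\tag{4.2}
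$$

For an elastic form factor, $(1+w)/2=1+Q^2/4M^2$. Thus $\delta=0$ requires

$$
|F(Q^2)|\le\left(1+\frac{Q^2}{4M^2}\right)^{-3/2},\qquad\langle r^2\rangle\ge\frac{9}{4M^2}.\tag{4.3}
$$

The Schwarz inequality $|\mathcal O|\le1$ by itself gives only the exponent $-1/2$ and $\langle r^2\rangle\ge3/(4M^2)$. Equation (4.3) excludes a form factor falling as $1/Q^2$, whatever the meson mass.

For a weak decay with $M>M'$, the scalar form factor is

$$
f_0(q^2)=\frac{\sqrt{MM'}\,(1+w)}{M+M'}\left[h_+-\frac{M+M'}{M-M'}\tanh^2\frac\tau2\;h_-\right].\tag{4.4}
$$

In the physical region, $\tanh(\tau/2)\le(M-M')/(M+M')$. The coefficient of $h_-$ therefore equals $\tanh(t/2)$ for some allowed $t$, and (4.2) applies. Using $2/(1+w)=4MM'/[(M+M')^2-q^2]$, we find

$$
|f_0(q^2)|\le\frac{4MM'}{(M+M')\sqrt{(M+M')^2-q^2}},\qquad0\le q^2\le(M-M')^2 .\tag{4.5}
$$

Since $f_+(0)=f_0(0)$, it follows that

$$
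|f_+(0)|\le\frac{4MM'}{(M+M')^2}.\tag{4.6}
$$

These bounds are sharp. The wave function (3.6), used for both mesons, saturates (4.2), (4.3), (4.5) and (4.6). By Sec. IV.A, they are approached arbitrarily closely at any finite masses.

**Table I.** The bound (4.6), evaluated with $M_B=5.279$, $M_D=1.865$, $M_K=0.494$ and $M_\pi=0.140$ GeV, and the values of $f_+(0)$ reported in [2].

| | $B\to D$ | $D\to K$ | $B\to K$ | $D\to\pi$ | $B\to\pi$ |
|---|---|---|---|---|---|
| Eq. (4.6) | 0.77 | 0.66 | 0.31 | 0.26 | 0.10 |
| Ref. [2] | 0.70 | 0.75 | 0.34 | 0.64 | 0.29 |

Only $B\to D$ satisfies the bound. The measured value $f_+^{DK}(0)=0.75\pm0.03$ quoted in [2] also exceeds it.

Equation (4.6) is not a bound on QCD. Its violation means that no choice of $D$ and $K$ wave functions can make the $Z$-graph arbitrarily small in all frames for the $D\to D$, $K\to K$ and $D\to K$ matrix elements together. The elementary bound $|f_+(0)|\le1$ would detect none of the cases in Table I.

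### C. $P\to V$ Form Factors

For wave functions with heavy-quark spin symmetry, $h_{A_1}(1)=1$ holds automatically. Statement (C) then shows that any difference between $\zeta$ and $\xi$, such as the one found in [2] for the Bauer-Stech-Wirbel function, can only come from frame dependence. The equality $\zeta=\xi$ holds for every frame-independent overlap of this kind, with or without the Melosh form.

When spin symmetry is broken, (B) still applies. Solving (2.19) and (2.20) for the individual form factors shows that $h_V$, $h_{A_1}$ and $h_{A_3}$ fall at least as $w^{-3/2}$, and $h_{A_2}$ at least as $w^{-5/2}$.

For $|h_{A_1}(1)|<1$ these conditions are only necessary. We have not classified all frame-independent $P\to V$ form factors in that case, and we do not claim that (2.20) is sharp. Nor do we claim that every wave function (3.5) is an eigenstate of a realistic Hamiltonian.

## V. SUMMARY

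We have replaced tests of particular light-front wave functions by conditions that apply to all of them. The main results are:

1). Frame-independent $P\to P$ overlaps give exactly the form factors (2.14). Necessity holds for any masses, spin structure and number of spectators. Sufficiency holds with two-body wave functions in the heavy-quark limit, and all of these are given by (3.5).

2). For frame-independent $P\to V$ overlaps, the single condition $h_{A_1}(1)=1$ implies the axial relations of heavy-quark symmetry and $\zeta=\xi$ at every recoil. The possible Isgur-Wise functions are exactly those in $\mathcal C$.

3). Without spin symmetry, frame independence of the elastic and $P\to V$ overlaps implies (2.19) and (2.20). The first of these bounds is sharp.

4). At finite masses, the non-valence contribution to $P\to P$ transitions can be made uniformly small if and only if (2.14) holds. The resulting sharp bound (4.6) shows that this is impossible for $D\to K$ decay.
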